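\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\phit}{\widetilde{\phi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Split subvarieties, one orbit at a time]{Split subvarieties of group embeddings,\\ one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equivariant compactification of a connected reductive group in positive characteristic carries a distinguished Frobenius splitting. Perrin showed that its irreducible compatibly split subvarieties are the projected generalised Richardson varieties. We give a short proof of this theorem, which uses neither the normality of these varieties nor any cohomology vanishing.
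\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive $k$-group. By a $G$-embedding we mean a normal irreducible $G\times G$-variety containing $G$, with its action by left and right multiplication, as an open orbit.

Fix opposite Borel subgroups $B$ and $B^-$. In a $G$-embedding $X$, the closures of the $B\times B$-orbits and of the $B^-\times B^-$-orbits play the role of Schubert and opposite Schubert varieties. Intersecting them gives the generalised Richardson varieties. The projected generalised Richardson varieties are the images in $X$ of the generalised Richardson varieties of a toroidal resolution of $X$ (see Definition \ref{def-rich}).

Frobenius splittings go back to the work of Mehta and Ramanathan \cite{MR} on Schubert varieties. For the standard splitting of $G/B$, Hague \cite{hague} proved that the irreducible compatibly split subvarieties are the Richardson varieties. Knutson, Lam and Speyer \cite{KLS} proved that in $G/P$ they are the projections of Richardson varieties. A complete $G$-embedding has exactly one splitting $\phi$ compatible with all the prime divisors stable under $B\times B$ or under $B^-\times B^-$ (see Proposition \ref{prop-phi}). We give a new proof of the following theorem of Perrin \cite{perrin}.

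\begin{thm}\label{thm-main}
In a complete $G$-embedding, the irreducible closed subvarieties compatibly split by $\phi$ are exactly the projected generalised Richardson varieties.
\end{thm}

The difficulty is to show that there are no other compatibly split subvarieties. In \cite{perrin} this is done with the criterion of \cite[Theorem 5.3]{KLS}. One must then know that the projected varieties are normal and form a stratification with smooth open strata. This takes a description of the stabilisers in an arbitrary embedding through algebraic monoids, a study of the fibres of the projections, the Cohen--Macaulay property and normality in the toroidal case, and a vanishing theorem.

We replace these steps by two observations. First, let $\Omega$ be a $G\times G$-orbit in a smooth toroidal embedding. The divisor of the splitting of $\Omega$ is the sum of a $B\times B$-stable part and a $B^-\times B^-$-stable part. Moving the two parts independently, we show that a compatibly split subvariety containing a point contains the whole intersection of the two Borel orbits through this point (Proposition \ref{prop-toroidal}). Second, over any $B\times B$-orbit of $X$, a closed $B\times B$-orbit of the resolution is both proper and affine, hence finite. The splitting forces this finite map to be separable, and compatibly split subvarieties lift along it (Proposition \ref{prop-lift}).

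Apart from basic material in the book of Brion and Kumar \cite{BK}, we quote one result on group embeddings. It is a property of the inclusions between orbit closures, due to He and Thomsen (Proposition \ref{prop-HT}). As in \cite{perrin}, it serves to show that these closures are compatibly split.

Several of our steps have antecedents. Section \ref{sec-rich} reproves an irreducibility statement of \cite{perrin}, by the same dimension count, using arguments of Richardson \cite{richardson} and Brion \cite{brion}. For the wonderful compactification this statement is due to He and Lu \cite{HL}. The first observation is close in spirit to the local product description of Richardson varieties by Knutson, Woo and Yong \cite{KWY}. Lemma \ref{lem-smooth} is a relative form of \cite[Proposition 2.1]{KM}; see \cite{CS} for general results on such pull-backs. In the second observation, the closed orbit takes the place of the minimal coset representatives in \cite{KLS}, and the separability is a case of \cite[Proposition 5.2]{ST}. We prove all these steps directly.

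\subsection*{Notation}

Varieties are reduced, separated and of finite type over $k$, and may be reducible. We set $T=B\cap B^-$ and write $U$, $U^-$ for the unipotent radicals of $B$, $B^-$. We write $w_0$ for a representative of the longest element of the Weyl group. We set
$$\cG=G\times G,\qquad \cB=B\times B,\qquad \cB^-=B^-\times B^-,\qquad \cT=T\times T.$$
Translation by $(w_0,w_0)$ turns any statement on $\cB$-orbits into a statement on $\cB^-$-orbits.

\section{$G$-embeddings}

\subsection{Toroidal resolutions}

Let $X$ be a $G$-embedding. Set $\partial X=X\setminus G$, and let $D$ and $D^-$ be the closures in $X$ of $G\setminus Bw_0B$ and $G\setminus B^-w_0B^-$. We view these as reduced divisors. They have no common component. The components of
$$\Delta_X=\partial X+D+D^-$$
are the prime divisors stable under $\cB$ or under $\cB^-$. The divisor $\Delta_X$ is anticanonical \cite[Proposition 6.2.6]{BK}.

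The embedding is \emph{toroidal} if $D$ contains no $\cG$-orbit. Equivalently, the map from $G$ to its adjoint group extends to a morphism from $X$ to the wonderful compactification. A \emph{toroidal resolution} of $X$ is a proper equivariant morphism $\pi:\Xt\to X$ extending the identity of $G$, where $\Xt$ is a smooth toroidal $G$-embedding. Every $G$-embedding has one \cite[6.2.5]{BK}.

\subsection{Orbits in toroidal embeddings}

We recall the local structure of a toroidal embedding $X$ from \cite[Proposition 6.2.3]{BK}. Let $X_0$ be the complement in $X$ of the closure of $G\setminus BB^-$, and let $S$ be the closure of $T$ in $X_0$. Then the action gives an isomorphism $U\times U^-\times S\simeq X_0$, and each $\cG$-orbit meets $S$ in exactly one $\cT$-orbit.

\begin{lemma}\label{lem-orbit}
Let $X$ be smooth and toroidal, and let $\Omega=\cG\cdot z$ be an orbit.

1. The subset $\Omega\setminus D$ is a dense $\cB$-orbit in $\Omega$, and $\Omega\setminus D^-$ is a dense $\cB^-$-orbit in $\Omega$.

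2. The closure $\overline{\Omega}$ is smooth. At any point of $\Omega$ there are local coordinates $x_1,\dots,x_r,t_1,\dots,t_n$ on $X$ in which $\partial X$ is given by $x_1\cdots x_r=0$ and $\Omega$ by $x_1=\dots=x_r=0$.

3. The orbit map $\cG\to\Omega$ has sections locally for the Zariski topology. The scheme-theoretic stabiliser $H$ of $z$ is smooth and connected.
\end{lemma}

\begin{proof}
The variety $S$ is a smooth toric variety, and $\Omega\cap X_0\simeq U\times U^-\times O$ for a $T$-orbit $O$ in $S$. Since $X\setminus D=(1,w_0)\cdot X_0$ and $X\setminus D^-=(w_0,1)\cdot X_0$, we get 1. The translates of $X_0$ cover $X$, so 2 follows from the same statement for $S$.

For 3 we may take $z\in O$. As $O$ is the quotient of $T$ by a subtorus, the orbit map $T\to O$ has a section. Hence $\cG\to\Omega$ has a section over $\Omega\cap X_0$, and over each translate of this open set. In particular $(\Omega\cap X_0)\times H$ is isomorphic to an open subscheme of $\cG$, so $H$ is smooth and connected.
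\end{proof}

\begin{prop}[{\cite[Section 5 and Proposition 6.5]{HT}}]\label{prop-HT}
A toroidal embedding has finitely many $\cB$-orbits. Each $\cB$-orbit closure of codimension at least $2$ is an irreducible component of an intersection of strictly larger $\cB$-orbit closures.
\end{prop}

Using a toroidal resolution, we see that the number of $\cB$-orbits is finite in every $G$-embedding.

\section{Generalised Richardson varieties}\label{sec-rich}

\subsection{Definition}

We recall the varieties introduced in \cite{perrin}. We shall not need their indexing by Weyl group elements.

\begin{defn}\label{def-rich}
Let $X$ be a $G$-embedding.

1. Let $C$ be a $\cB$-orbit and $C^-$ a $\cB^-$-orbit lying in the same $\cG$-orbit. When they are non-empty, $\overline{C}\cap\overline{C^-}$ is a \emph{generalised Richardson variety} and $C\cap C^-$ is an \emph{open generalised Richardson variety}.

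2. A \emph{projected generalised Richardson variety} of $X$ is a subvariety $\pi(R)$, where $\pi:\Xt\to X$ is a toroidal resolution and $R$ is a generalised Richardson variety of $\Xt$.
\end{defn}

The properness of $\pi$, left implicit in the definition given in \cite{perrin}, ensures that $\pi(R)$ is closed. The open generalised Richardson varieties form a finite partition of $X$.

\subsection{Irreducibility in the smooth toroidal case}

In this subsection $X$ is smooth and toroidal. For an orbit $C$ of $\cB$ or $\cB^-$, let $\delta(C)$ be its codimension in $\cG\cdot C$. For a $\cG$-orbit $\Omega$, consider the morphism
$$m:\cB\times\cB^-\times\Omega\to\Omega\times\Omega,\qquad (b,c,z)\mapsto(b\cdot z,c\cdot z).$$

\begin{lemma}\label{lem-m}
1. The morphism $m$ is smooth and its non-empty fibres are irreducible.

2. An open generalised Richardson variety $C\cap C^-$ in $\Omega$ is irreducible of dimension $\dim\Omega-\delta(C)-\delta(C^-)$.
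\end{lemma}

\begin{proof}
By Lemma \ref{lem-orbit}.3, the morphism
$$\cT\times\cG\times\Omega\to\Omega\times\Omega,\qquad (t,g,y)\mapsto(g\cdot y,y)$$
is a Zariski locally trivial fibration with smooth irreducible fibre $\cT\times H$. Write $\bar b$ for the image of $b\in\cB$ in $\cT$. The map $(b,c,z)\mapsto(\bar b,bc^{-1},c\cdot z)$ identifies $m$ with the restriction of this fibration to the open subset $\cT\times\cB\cB^-\times\Omega$. This proves 1. It also shows that the inverse image under $m$ of an irreducible subvariety is either empty or irreducible of the same codimension. Since $m^{-1}(C\times C^-)=\cB\times\cB^-\times(C\cap C^-)$, we get 2.
\end{proof}

\begin{lemma}\label{lem-delta}
If $C$ and $C_1$ are $\cB$-orbits with $C_1\subset\overline{C}$, then $\delta(C_1)\geq\delta(C)$.
\end{lemma}

\begin{proof}
We use induction on $\delta(C_1)$. If $\delta(C_1)=0$, then $C_1\not\subset D$ by Lemma \ref{lem-orbit}.1. Thus $C\not\subset D$, and $\delta(C)=0$ by the same lemma.

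Otherwise $\overline{C_1}$ is not $\cG$-stable, so there is a parabolic subgroup $\cP\supset\cB$ with $\cP/\cB\simeq\mathbb{P}^1$ which does not stabilise it. The subsets $\cP\cdot\overline{C_1}\subset\cP\cdot\overline{C}$ are closed, irreducible and $\cB$-stable. They are therefore the closures of $\cB$-orbits $C_1'\subset\cP\cdot C_1$ and $C'\subset\cP\cdot C$. We have $\delta(C_1')=\delta(C_1)-1$ and $\delta(C')\geq\delta(C)-1$, and $\delta(C_1')\geq\delta(C')$ by induction.
\end{proof}

\begin{prop}\label{prop-irr}
A generalised Richardson variety $\overline{C}\cap\overline{C^-}$ of $X$ is the closure of $C\cap C^-$. In particular it is irreducible.
\end{prop}

\begin{proof}
Let $\Omega=\cG\cdot C$ and let $R$ be an irreducible component of $\overline{C}\cap\overline{C^-}$. The generic point of $R$ lies in an open generalised Richardson variety $C_1\cap C_1^-$, contained in some $\cG$-orbit $\Omega_1$. We have $C_1\subset\overline{C}$, $C_1^-\subset\overline{C^-}$ and $\Omega_1\subset\overline{\Omega}$. The smoothness of $\overline{\Omega}$ and Lemma \ref{lem-m}.2 give
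$$\dim\Omega-\delta(C)-\delta(C^-)\leq\dim R\leq\dim\Omega_1-\delta(C_1)-\delta(C_1^-).$$
By Lemma \ref{lem-delta}, applied to $\cB$ and to $\cB^-$, this forces $\Omega_1=\Omega$, $\delta(C_1)=\delta(C)$ and $\delta(C_1^-)=\delta(C^-)$. Hence $C_1=C$ and $C_1^-=C^-$.
\end{proof}

\section{Frobenius splittings}

\subsection{The splitting $\phi$}

We first recall some facts from \cite[Chapter 1]{BK}. A \emph{$p^{-1}$-linear map} on a variety $Y$ is an additive map of sheaves $\psi:\cO_Y\to\cO_Y$ such that $\psi(a^pb)=a\psi(b)$. It is \emph{compatible} with a closed subscheme if it preserves its ideal sheaf. It is a \emph{splitting} if $\psi(1)=1$.

For a given splitting, the compatibly split closed subschemes are reduced. Their intersections, finite unions and irreducible components are compatibly split. We say that a locally closed subvariety $Y'$ is compatibly split if its closure is. Then $Y'$ inherits a splitting, and a subvariety of $Y'$ is compatibly split in $Y'$ if and only if it is so in $Y$.

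Suppose that $Y$ is smooth and irreducible. Then the $p^{-1}$-linear maps correspond to the sections of $\omega_Y^{1-p}$, so a non-zero $\psi$ has an effective divisor $\Div\psi$. In local coordinates $x=(x_1,\dots,x_d)$ at a closed point, the continuous extension of $\psi$ to $k[[x]]$ is
\begin{equation}\label{eq-trace}
\psi(h)=\Tr_x(fh),\qquad\text{where}\quad \Tr_x\Big(\sum_a\lambda_ax^a\Big)=\sum_a\lambda_{pa+(p-1)\one}^{1/p}\,x^a.
\end{equation}
Here $f$ is a local equation of $\Div\psi$ and $\one=(1,\dots,1)$; see \cite[Section 1.3]{BK}. A splitting compatible with a prime divisor $E$ satisfies $\Div\psi\geq(p-1)E$ \cite[Theorem 1.4.10]{BK}.

The next proposition is well known. It fixes the splitting in Theorem \ref{thm-main}.

\begin{prop}\label{prop-phi}
A complete $G$-embedding $X$ has a unique splitting $\phi=\phi_X$ compatible with $\Delta_X$. On the smooth locus, $\Div\phi=(p-1)\Delta_X$. For any toroidal resolution $\pi:\Xt\to X$ we have $\phi_{\Xt}\circ\pi^*=\pi^*\circ\phi_X$.
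\end{prop}

\begin{proof}
Let $\phi$ be compatible with $\Delta_X$. On the smooth locus, $\Div\phi-(p-1)\Delta_X$ is effective and linearly equivalent to $0$. The regular functions on this locus are constant, so this divisor is $0$. This determines $\phi$ up to a constant, which is fixed by $\phi(1)=1$.

The splitting $\phi_{\Xt}$ is constructed in \cite[Theorem 6.2.7]{BK}. Since $\pi_*\cO_{\Xt}=\cO_X$, it descends to a splitting of $X$. This splitting is compatible with each component of $\Delta_X$, because such a component is the image of a component of $\Delta_{\Xt}$.
\end{proof}

\subsection{The smooth toroidal case}

\begin{lemma}\label{lem-smooth}
Let $m:Y\to V$ be a smooth morphism of smooth irreducible varieties, whose non-empty fibres are irreducible. Let $\psi$ be a surjective $p^{-1}$-linear map on $Y$ such that $\Div\psi$ is the pull-back of an effective divisor on $V$. Then any closed subvariety $Z\subset Y$ compatible with $\psi$ is a union of fibres of $m$.
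\end{lemma}

\begin{proof}
Let $y\in Z$ be a closed point. Choose local coordinates $x$ on $V$ at $m(y)$ and complete them to local coordinates $(x,t)$ on $Y$ at $y$. Let $I\subsetneq k[[x,t]]$ be the ideal of $Z$. It is stable under $\psi$ by continuity. It suffices to prove that $I\subset(x)$, for then $Z$ contains a neighbourhood of $y$ in its fibre, hence the whole fibre.

By assumption $\psi(h)=\Tr_{x,t}(ufh)$, with $f\in k[[x]]$ and $u$ a unit. The map $h\mapsto\psi(u^{-1}h)$ is still surjective and preserves $I$, so we may take $u=1$. Let $\tau$ be the map $g\mapsto\Tr_x(fg)$ on $k[[x]]$. For $q=p^e$, iterating \eqref{eq-trace} gives
$$\psi^e\Big(\sum_ah_a(x)\,t^a\Big)=\sum_a\tau^e\big(h_{qa+(q-1)\one}\big)\,t^a.$$
In particular $\tau^e$ is surjective.

Suppose that $h=\sum_ah_a(x)t^a$ lies in $I$ but not in $(x)$. Then $h_a$ is a unit for some $a$. Choose $q=p^e$ larger than all the entries of $a$, and $g\in k[[x]]$ with $\tau^e(gh_a)=1$. The element $\psi^e(g\,t^{(q-1)\one-a}\,h)$ of $I$ is congruent to $1$ modulo $(t)$. It is thus a unit, a contradiction.
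\end{proof}

\begin{prop}\label{prop-toroidal}
Let $X$ be a smooth complete toroidal $G$-embedding.

1. The $\cB$-orbits and the $\cB^-$-orbits are compatibly split by $\phi$.

2. Any compatibly split closed subvariety $Z$ is a union of open generalised Richardson varieties.

3. The irreducible compatibly split closed subvarieties are the generalised Richardson varieties.
\end{prop}

\begin{proof}
1. The orbit closures of codimension $1$ are components of $\Delta_X$. The statement follows from Proposition \ref{prop-HT} by induction on the codimension.

2. Let $\Omega$ be a $\cG$-orbit. In the coordinates of Lemma \ref{lem-orbit}.2 we have $\phi(h)=\Tr_{x,t}((x_1\cdots x_r)^{p-1}fh)$, where $f$ is a local equation of $(p-1)(D+D^-)$. Therefore
$$\phi(h)|_{x=0}=\Tr_t\big((fh)|_{x=0}\big).$$
So $\Omega$ is compatibly split, and its splitting $\phi_\Omega$ has divisor $E+E^-$, where $E=(p-1)D|_\Omega$ is $\cB$-stable and $E^-=(p-1)D^-|_\Omega$ is $\cB^-$-stable. The splitting $\phi_\Omega$ is compatible with $Z\cap\Omega$.

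The group $\cB\times\cB^-$ has trivial canonical bundle, so it carries a $p^{-1}$-linear map $\theta$ with $\Div\theta=0$. Consider the $p^{-1}$-linear map $\psi=\theta\otimes\phi_\Omega$ on $\cB\times\cB^-\times\Omega$. It is compatible with $Z'=\cB\times\cB^-\times(Z\cap\Omega)$. By \eqref{eq-trace} it is surjective and
$$\Div\psi=\cB\times\cB^-\times(E+E^-)=m^*(E\times\Omega+\Omega\times E^-).$$
The second equality holds because $E$ is $\cB$-stable and $E^-$ is $\cB^-$-stable. By Lemmas \ref{lem-m}.1 and \ref{lem-smooth}, $Z'$ is a union of fibres of $m$.

Now let $z\in Z\cap\Omega$ and $z'\in\cB\cdot z\cap\cB^-\cdot z$. Write $z=b\cdot z'=c\cdot z'$ with $b\in\cB$ and $c\in\cB^-$. Then $(b,c,z')$ lies in the same fibre of $m$ as $(1,1,z)\in Z'$. Hence $z'\in Z$.

3. By 1 and Proposition \ref{prop-irr}, the generalised Richardson varieties are compatibly split and irreducible. Conversely, if $Z$ is irreducible in 2, then it is the closure of one of the finitely many open generalised Richardson varieties that it contains. We conclude by Proposition \ref{prop-irr}.
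\end{proof}

\subsection{Lifting compatibly split subvarieties}

In general compatibly split subvarieties do not pull back along finite morphisms; see \cite{speyer,CF}. The proof below shows that they do along finite equivariant morphisms between orbits. No invariance of the splittings is needed.

\begin{prop}\label{prop-lift}
Let $\cB$ be any connected solvable linear algebraic group, acting with finitely many orbits on varieties $\Xt$ and $X$. Let $\pi:\Xt\to X$ be proper, surjective and equivariant. Let $\phit$ and $\phi$ be splittings of $\Xt$ and $X$ with $\phit\circ\pi^*=\pi^*\circ\phi$, and assume that all the $\cB$-orbits in $\Xt$ are compatibly split. Then the irreducible compatibly split closed subvarieties of $X$ are the images of those of $\Xt$.
\end{prop}

\begin{proof}
Let $\Zt\subset\Xt$ be closed and compatibly split. If a local function $a$ vanishes on $\pi(\Zt)$, then $\pi^*\phi(a)=\phit(\pi^*a)$ vanishes on $\Zt$. So $\pi(\Zt)$ is compatibly split.

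Conversely, let $Z\subset X$ be closed, irreducible and compatibly split. Let $C_0$ be the $\cB$-orbit containing its generic point, and let $C$ be a $\cB$-orbit which is closed in $\pi^{-1}(C_0)$. Orbits of connected solvable groups are affine, so the proper surjective morphism $C\to C_0$ is finite. Set $A=k[C_0]$ and $A'=k[C]$, so that $A\subset A'$. Both $C$ and $C_0=\pi(C)$ are compatibly split. Thus $\phit$ induces a splitting of $A'$, which extends the splitting of $A$ induced by $\phi$.

We claim that the $A$-submodule $M\subset A'$ generated by the $p$-th powers is equal to $A'$. Let $l_1,\dots,l_n\in A'$ be a basis of $k(C)$ over $k(C_0)$. Suppose that there is a non-trivial relation $\sum_ia_il_i^p=0$ with $a_i\in k(C_0)$. We may assume that some $a_j$ is $1$. Applying $\phit$ gives $\sum_i\phi(a_i)l_i=0$ with $\phi(a_j)=1$, which is impossible. So $l_1^p,\dots,l_n^p$ is again a basis, and the support of the finite $A$-module $A'/M$ is a proper closed subset of $C_0$. This support is $\cB$-stable because $M$ is. It is therefore empty, which proves the claim.

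Let $I\subset A$ be the ideal of $Z\cap C_0$, so that $\phi(I)\subset I$. By the claim, any element of $IA'$ is a sum of terms $al^p$ with $a\in I$ and $l\in A'$, and $\phit(al^p)=\phi(a)l$ lies in $IA'$. Hence $C\cap\pi^{-1}(Z)$ is compatibly split. Its closure in $\Xt$ maps onto $Z$, and so does one of the irreducible components of this closure.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $X$ be a complete $G$-embedding and let $\pi:\Xt\to X$ be any toroidal resolution. By Propositions \ref{prop-phi} and \ref{prop-toroidal}.1, we may apply Proposition \ref{prop-lift} to $\phi_{\Xt}$ and $\phi_X$. So the irreducible compatibly split closed subvarieties of $X$ are the images of those of $\Xt$. By Proposition \ref{prop-toroidal}.3, the latter are the generalised Richardson varieties of $\Xt$.
\end{proof}

Two statements which precede the theorem in \cite{perrin} now follow from it.

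\begin{cor}
Let $X$ be a complete $G$-embedding.

1. Any one toroidal resolution yields all the projected generalised Richardson varieties of $X$.

2. These varieties stratify $X$: they are finite in number, they include $X$, and the scheme-theoretic intersection of two of them is a reduced union of some of them.
\end{cor}

\begin{proof}
The resolution in the above proof was arbitrary, which gives 1 and the finiteness. The rest holds for the irreducible compatibly split subvarieties of any splitting of $X$.
\end{proof}

\begin{remark}
The argument also proves the theorems of Hague and of Knutson, Lam and Speyer recalled in the introduction. The standard splitting of $G/B$ is compatible with the $B$-orbits and the $B^-$-orbits, and its divisor is the sum of a $B$-stable and a $B^-$-stable divisor \cite[Section 2.3]{BK}. So the proofs of Lemma \ref{lem-m} and Proposition \ref{prop-toroidal}.2 apply to $\Omega=G/B$, with $G$ in place of $\cG$. Proposition \ref{prop-lift} then applies to $G/B\to G/P$.
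\end{remark}

\begin{remark}
Perrin also shows that the projected generalised Richardson varieties are normal, and describes an anticanonical divisor on each of them. These further results are neither used nor reproved here.
\end{remark}

\end{document}
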